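\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title[Relative complexity with arbitrary jumps]{Relative complexity of random walks in random sceneries with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the relative complexity of a random walk in random scenery whose jumps are any ergodic stationary process in a unimodular amenable group. Almost surely, its logarithm grows like the entropy of the scenery times the volume of the \emph{essential range} of the walk. When the jumps form an ergodic cocycle, we also find its almost sure asymptotics at each fixed Hamming radius, as a functional of the local time. This extends Aaronson's theorem on stable walks on $\Z$ and answers his question about continuous groups and smooth examples.
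\end{abstract}
\maketitle

\section*{Introduction}

Ferenczi \cite{Fe} and Katok and Thouvenot \cite{KT} distinguish zero entropy systems by counting Hamming balls. Aaronson \cite{Aa} made the count relative to a factor. He carried it out for random walks in random sceneries whose jumps are independent, integer valued and attracted to a symmetric stable law of index $\alpha>1$.

We carry it out for arbitrary stationary jumps, in discrete or continuous groups. The main results hold almost surely, and for ergodic cocycles they hold at each fixed radius.

\subsection*{Random walk in random scenery}
Let $G$ be a noncompact, locally compact, second countable group which is unimodular and amenable, such as $\Z^d$ or $\R^d$. Its Haar measure is written $|\cdot|$ or $dg$; it is counting measure if $G$ is discrete. \emph{Bounded} sets are relatively compact Borel sets, and a \emph{neighbourhood} is a compact symmetric neighbourhood of the identity $e$.

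The \emph{base} is an invertible, ergodic, probability preserving transformation $(\Omega,\mu,R)$, and the \emph{jump} is any measurable $\s:\Omega\to G$. The \emph{scenery} is an ergodic, measurable, probability preserving action $(Y,\nu,S)$ of $G$. Both spaces are standard. The \emph{random walk in random scenery} (RWRS) is
\[
T(x,y):=(Rx,S_{\s(x)}y)\qquad\text{on }(\Omega\times Y,\mu\times\nu).
\]
The position of the walk at time $k$ is $\s_k(x):=\s(R^{k-1}x)\cdots\s(x)$, with $\s_0=e$. Put $\s_I:=\{\s_k:k\in I\}$; the \emph{range} is $V_n:=\s_{[0,n)}$. We call $\s$ an \emph{ergodic cocycle} if $(x,g)\mapsto(Rx,\s(x)g)$ is ergodic on $\Omega\times G$. Recurrent random walks which generate $\Z^d$ or $\R^d$, taken over the shift of their jumps, are the classical examples.

\subsection*{Relative complexity}
We regard a countable partition $P$ of $\Omega\times Y$ as a map to an alphabet $A$. A partition $\beta$ of $Y$ is a special case. For $x\in\Omega$, let $K(P,n,\e,\delta)(x)$ be the least number of balls of radius $\e$ in $A^n$, for the normalized Hamming metric, whose union contains the name $(P(T^k(x,y)))_{k<n}$ for a set of $y$ of measure greater than $1-\delta$. Put $K(P,n,\e):=K(P,n,\e,\e)$.

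In \cite{Aa} the centres have to be names of points. The resulting number lies between $K(P,n,\e)$ and $K(P,n,\e/2)$, so the convention does not matter when $\e\to0$. Our results at fixed radius refer to arbitrary centres.

We call $P$ a \emph{relative generator} if its $T$-translates and the base together generate the $\s$-algebra. Every $T$-generator is one.

\subsection*{Earlier work}
For an aperiodic stable walk as above, with normalizing constants $a(n)$ and limit process $B_\alpha$, and for $0<h(S)<\infty$, Theorem 3 of \cite{Aa} says that every generator satisfies
\begin{equation}\tag{$\bigstar$}\label{aar}
\frac{\log K(P,n,\e)}{a(n)}\longrightarrow h(S)\Leb(B_\alpha([0,1]))
\end{equation}
in distribution, as $n\to\infty$ and then $\e\to0$. Bromberg and Kosloff \cite{BK} extended this to Markov jumps. Deligiannidis and Kosloff \cite{DK} obtained the analogue, in probability, for planar walks of finite variance and for Cauchy walks, by showing that the range is a F\o lner sequence; see also \cite{DGK}. These proofs all rest on limit theorems for local times.

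Aaronson asked about RWRSs over continuous groups \cite{Ba} and about smooth RWRSs \cite{Ru}, and it is suggested in \cite{DK} that the F\o lner method might reach them. Austin \cite{Au} estimated Hamming covering numbers for H\"older cocycles, assuming an invariance principle for local times, in order to construct an invariant of absolute isomorphism. Related work includes Lott's relative slow entropy \cite{Lo}, walks driven by rotations \cite{DP,CV2}, and a topological counterpart \cite{CV1}.

\subsection*{Essential range}
For general jumps the size of $V_n$ is the wrong quantity. A coboundary can have unbounded range, although $T$ is then isomorphic to $R\times\mathrm{Id}$. Doubling the jumps on $\Z$ leaves $|V_n|$ unchanged but replaces $S$ by $S^2$. We therefore discard a few times and thicken what is left. For a neighbourhood $E$ and $0\le\eta<1$, the volume of the \emph{essential range} is
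\[
r_n(E,\eta):=\min\bigl\{|E\s_I|:\ I\subset[0,n),\ \#I\ge(1-\eta)n\bigr\}.
\]

\subsection*{The rate function of the scenery}
Let $P$ be finite. For a finite partition $\xi$ of $Y$, the least probability of error in guessing $P(x,S_gy)$ from $x$ and $\xi(y)$ is
\[
q_g(\xi):=\int_\Omega\sum_{C\in\xi}\min_{j\in A}\nu\{y\in C:P(x,S_gy)\ne j\}\,d\mu(x).
\]
Let $D_*$ be its value for trivial $\xi$. A \emph{F\o lner sequence} consists of bounded sets $F_i$ of positive measure with $|aF_i\triangle F_i|=o(|F_i|)$ for all $a\in G$. Let $\cR_0\subset[0,\infty)\times[0,1]$ be the set of all limits
\[
(\rho,D)=\lim_i\frac1{|F_i|}\Bigl(H(\xi_i),\int_{F_i}q_g(\xi_i)\,dg\Bigr)
\]
with $(F_i)$ F\o lner and $\xi_i$ finite. Let $\cR$ be its closed convex hull, and put
\[
\psi_P(t):=\min_{(\rho,D)\in\cR}(\rho+tD)\quad(t\ge0),\qquad h(S):=\sup_{\beta\text{ finite}}\psi_\beta(\infty).
\]
Thus $\psi_\beta$ is the concave conjugate of Shannon's rate-distortion function \cite{Be}. For a scenery of fair coins it is $\log2-\log(1+e^{-t})$. The number $h(S)$ is the usual entropy when $G$ is discrete or $\R^d$ (Remark \ref{rem:h}). In general it is a form of the $r$-entropy of Feldman \cite{Fel} and Ornstein and Weiss \cite{OW}.

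\subsection*{Organization of the paper}
The results are stated in Section 1. Section 2 proves a coding theorem for the scenery with a weighted Hamming distance. Section 3 contains what we need about the walk. The two are combined in Section 4.

\section{Results}

Write $h=h(S)\in[0,\infty]$ and fix a neighbourhood $U$. If $G$ is discrete, one may take $U=\{e\}$.

\begin{theorem}[Essential range theorem]\label{t1}
Let $\s$ be arbitrary.

\textup{(a)} If $c>h$, then for every $P$ and $\e>0$ there are $E$ and $\eta>0$ such that, almost surely,
\[
\log K(P,n,\e)\le c\,r_n(E,\eta)\quad\text{for all large }n.
\]

\textup{(b)} If $c<h$, then for every $E$ and $\eta>0$ there are a finite partition $\beta$ of $Y$ and $\e>0$ such that
\[
\log K(\beta,n,\e)\ge c\,r_n(E,\eta)\quad\text{for all }n\text{ and }x.
\]
For every relative generator $P$ there is $\e>0$ such that the same bound holds for $P$, almost surely for all large $n$.
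\end{theorem}

Both sides are monotone in their parameters. So if $0<h<\infty$ and $P$ is a relative generator, then $\log K(P,n,\e)$, as $\e\to0$, and $h\,r_n(E,\eta)$, as $E\uparrow G$ and $\eta\to0$, have the same limits in $n$. This holds under any normalization and along any subsequence, whether the limits are almost sure, in measure or in distribution. In particular, the theorem identifies all the complexity sequences of \cite{Aa}, and their limit laws, for every such RWRS.

For the second theorem, define the normalized \emph{local time} and a functional $\Phi$ by
\[
\ell_n:=\frac1{n|U|}\sum_{k<n}1_{U\s_k},\qquad
\Phi_P(f,s):=\sup_{\la\ge0}\Bigl(\int\psi_P(\la f(g))\,dg-\la s\Bigr).
\]
This is the dual form of the ``reverse water-filling'' rule for independent sources \cite{Be}.

\begin{theorem}[Fixed radius theorem]\label{t2}
Let $\s$ be an ergodic cocycle and let $P$ be finite. Almost surely, the following hold for all $\e>0$ and $0<\delta<1$.

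\textup{(a)} $\log K(P,n,\e,\delta)=\Phi_P(\ell_n,\e)+o(|UV_n|)$.

\textup{(b)} Suppose that $\psi_P'(0)=D_*$, as is the case when $G$ is discrete and $S$ has completely positive entropy. If $0<\eta<\e<D_*-\eta$, then for all large $n$
\[
\Phi_P(\ell_n,\e+\eta)\le\log K(P,n,\e,\delta)\le\Phi_P(\ell_n,\e-\eta).
\]
\end{theorem}

Part (b) has no additive error, so it remains informative when the range is much larger than the essential range.

\begin{corollary}[Entropy dimension]\label{c3}
Let $\s$ be arbitrary, $0<h<\infty$, $d_n>0$ and $N_n:=\#\{0\le k<n:\s_k\in U\}$. Then $\log K(P,n,\e)/d_n\to0$ in measure for all $P$ and $\e$ if and only if $d_nN_n/n\to\infty$ in measure. In particular, the upper relative entropy dimension of \cite{Aa} equals
\[
\inf\{t\ge0:\ n^{t-1}N_n\to\infty\text{ in measure}\}.
\]
\end{corollary}

\begin{corollary}[Recurrent random walks]\label{c4}
Suppose that the jumps $\s\circ R^k$ are independent and that the walk almost surely visits every nonempty open subset of $G$. Then $|UV_n|/\E|UV_n|$ is tight in $(0,\infty)$, and for every relative generator $P$,
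\[
\frac{\log K(P,n,\e)}{|UV_n|}\longrightarrow h\quad\text{in measure, as }n\to\infty\text{ and then }\e\to0.
\]
\end{corollary}

Let $G$ be $\Z$ or $\R$, and let $1<\alpha\le2$. Call an ergodic cocycle \emph{$\alpha$-stable} if the following hold for some $a(n)$, regularly varying of index $1/\alpha$.
\begin{itemize}
\item The path $\s_{[nt]}/a(n)$ converges in distribution in $D[0,1]$ to a nondegenerate strictly $\alpha$-stable L\'evy process $X$.
\item If $p$ is the density of $X_1$, then $\frac{a(n)}n\sum_{k<n}\E f(\s_k)\to\frac{\alpha}{\alpha-1}p(0)\int f$ for all $f\in C_c(G)$.
\end{itemize}
The second condition is an averaged local limit theorem. Let $L$ be the occupation density of $X$ up to time $1$. In the next statement, $\Phi_P(L,\e)$ is formed with Lebesgue measure.

\begin{corollary}[Limit laws]\label{c5}
Let $P$ be finite, $\e>0$ and $0<\delta<1$.

\textup{(a)} If $\s$ is $\alpha$-stable, then $\log K(P,n,\e,\delta)/a(n)\to\Phi_P(L,\e)$ in distribution. For every relative generator $Q$,
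\[
\frac{\log K(Q,n,\e)}{a(n)}\longrightarrow h\Leb[L>0]\quad\text{in distribution, as }n\to\infty\text{ and then }\e\to0.
\]

\textup{(b)} For simple random walk on $\Z^2$, and for the other planar and Cauchy walks of \cite{DK}, almost surely
\[
\frac{\log K(P,n,\e,\delta)}{|V_n|}\longrightarrow\sup_{\la\ge0}\Bigl(\int_0^\infty\psi_P(\la s)e^{-s}\,ds-\la\e\Bigr).
\]
\end{corollary}

By the classical limit theorems, (a) applies to centred aperiodic walks on $\Z$ and centred nonlattice walks on $\R$ attracted to a stable law with $\alpha>1$. It contains \eqref{aar}, since there $[L>0]$ is the range of $B_\alpha$ up to a null set \cite[Lemma 3]{Aa}. By Theorem \ref{t1}, passing to an ergodic extension of the base does not affect this limit.

Part (a) also applies to smooth RWRSs. Let $R$ be a mixing Anosov diffeomorphism with a H\"older Gibbs measure. Let $\s:\Omega\to\R$ be H\"older with mean zero, and suppose that $e^{it\s}$ is cohomologous to a constant only for $t=0$. Then $\s$ is an ergodic cocycle \cite{Gu}, and it satisfies the invariance principle \cite{DPh} and the local limit theorem \cite{GH}, with some variance $\varsigma^2>0$. So for every ergodic flow $S$, the limit of $\log K(Q,n,\e)/\sqrt n$ is $\varsigma h$ times the length of the range of standard Brownian motion on $[0,1]$.

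\section{Weighted complexity}

In this section $P$ is finite, $\psi=\psi_P$ and $\Phi=\Phi_P$; the jumps play no part. The function $\psi$ is concave and nondecreasing, with $0\le\psi(t)\le D_*t\le t$. Hence it is subadditive and $1$-Lipschitz. The error $q_g(\xi)$ is continuous in $g$, decreases when $\xi$ is refined, and satisfies $q_{gz}(\xi\circ S_z)=q_g(\xi)$.

\subsection*{Weights and words}
A \emph{weight} is a bounded Borel function $f\ge0$ on $G$ with bounded support. A \emph{word} is a measurable map $w$ from $\Omega\times G$ to the probability vectors on $A$. It is \emph{pure} if its values are point masses. Its loss at $y$ is
\[
\loss_f(y,w):=\iint\bigl(1-w(x,g)\{P(x,S_gy)\}\bigr)f(g)\,d\mu(x)\,dg .
\]
If a word is chosen as a function of $\xi(y)$, the least possible expected loss is $\int f(g)q_g(\xi)\,dg$, and pure words attain it. Let $K(f,s,\delta)$ be the least size of a family of words such that $\min_w\loss_f(y,w)\le s$ on a set of measure greater than $1-\delta$.

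Put $\partial_af:=\int|f(ag)-f(g)|\,dg$. Given $v_n\to\infty$, call weights $f_n$ \emph{flat} if $\int f_n=O(v_n)$ and $\partial_af_n=o(v_n)$ for every $a$. Call sets flat if their indicators are. Unions and differences of flat sets are flat. We often drop the index $n$. Fix a probability $\vartheta$ on $G$ equivalent to Haar measure. We use three facts.

\smallskip
(F1) \emph{If $f_n$ is flat and $u\in L^1(\nu)$, then $\int f_n(g)u(S_gy)\,dg=\int f_n\cdot\int u\,d\nu+o(v_n)$ in $L^1(\nu)$.} This is clear for constants and for functions $u\circ S_a-u$. By ergodicity these span a dense subspace.

\smallskip
(F2) \emph{If $v_n>0$ and $\int\partial_af_n\,d\vartheta(a)=o(v_n)$, then along a subsequence $\partial_af_n=o(v_n)$ for every $a$.} Indeed, along a subsequence this holds for almost every $a$, and the good $a$ form a subgroup. Since $\partial_af=\int_0^\infty\partial_a1_{[f>t]}\,dt$, the same argument shows that \emph{if $f_n$ is flat, then along a subsequence the sets $[f_n>t]$ are flat for almost every $t>0$.}

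\smallskip
(F3) \emph{If $\int f_n=1$ and $\partial_af_n\to0$ for all $a$, then $\int(f_n-t)^+\to0$ for all $t>0$.} Indeed, $f_n$ is $L^1$-close to $|E|^{-1}1_E*f_n\le1/|E|$, and $|E|$ can be arbitrarily large. In particular $|[f_n>0]|\to\infty$, and the measures of F\o lner sets tend to infinity.

\smallskip
For a neighbourhood $W$, a \emph{$W$-net} of a bounded set $B$ is a maximal $\cN\subset B$ for which the sets $Wz$, $z\in\cN$, are disjoint. It is finite, and $B\subset W^2\cN$.

\begin{lemma}\label{crude}
For each $\kappa>0$ there is $C<\infty$ with the following property. If $f_n$ is flat and vanishes off a bounded set $B_n$, there are partitions $\xi_n$ with
\[
\log\#\xi_n\le C|B_n|,\qquad\int f_n(g)q_g(\xi_n)\,dg\le\kappa\int f_n+o(v_n).
\]
In particular $\cR$ has a point with $\rho\le C$ and $D\le\kappa$, and $\psi(t)\le C+\kappa t$.
\end{lemma}

\begin{proof}
Approximating $P$ by unions of rectangles, choose a finite $\beta$ and then $W$ with $q_g(\beta)<\kappa$ on $W^2$. Let $B':=\{g\in B:|Wg\cap B|\ge|W|/2\}$, and let $\cN$ be a $W$-net of $B'$. Then $\#\cN\le2|B|/|W|$, and $\xi:=\bigvee_{z\in\cN}\beta\circ S_z$ has $q_g(\xi)<\kappa$ on $B'$. If $g\in B\setminus B'$, then $f(ag)=0$ for at least half of the $a\in W$. Hence $\int_{B\setminus B'}f\le2|W|^{-1}\int_W\partial_af\,da=o(v)$.
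\end{proof}

The next proof uses a random form of the quasi-tilings of \cite{OW}, in the spirit of \cite{Li}.

\begin{lemma}[Tiling lemma]\label{tile}
Let $(\rho,D)\in\cR$ and let $B_n$ be flat. There is a family of at most $\exp(\rho|B_n|+o(v_n))$ pure words such that $\min_w\loss_{1_{B_n}}(y,w)\le D|B_n|+o(v_n)$ off a set of measure $o(1)$.
\end{lemma}

\begin{proof}
Assume $|B_n|\le v_n$. It suffices, for each $\g>0$ and large $n$, to obtain errors $O(\g)v_n$ and exceptional measure $\g$. So we may take $(\rho,D)$ in the convex hull of $\cR_0$.

If $\theta$ is small and $\theta M$ is large, then $e^{-\theta M}<\g$, and the numbers $p_i:=\theta e^{-\theta(M-i)}$, $1\le i\le M$, are small and have sum close to $1$. We can therefore approximate $(\rho,D)$ by $\sum p_i(\rho_i,D_i)$ with $(\rho_i,D_i)\in\cR_0$. For $i=1,\dots,M$ in turn, take $(F_i,\xi_i)$ far along a sequence defining $(\rho_i,D_i)$. This gives
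\begin{gather}
\sum_i\frac{p_i}{|F_i|}H(\xi_i)<\rho+\g,\qquad\sum_i\frac{p_i}{|F_i|}\int_{F_i}q_g(\xi_i)\,dg<D+\g,\label{e1}\\
\sum_{i<j}\frac{\theta^2}{|F_i||F_j|}\int_{F_i}|aF_j\setminus F_j|\,da<\g.\label{e2}
\end{gather}

Let $\Pi_i$ be independent Poisson processes on $G$ with intensities $\theta/|F_i|$. A point $z\in\Pi_i$ carries the \emph{tile} $F_iz$, of level $i$. \emph{Keep} the tile if $z$ lies in no tile of higher level. This has probability $e^{-\theta(M-i)}$, so the kept points $\Pi_i'$ have intensity $p_i/|F_i|$.

A given $g$ lies in no tile with probability $e^{-\theta M}$. Otherwise, let $F_iz$ be a tile of highest level containing $g$. If it is not kept, some tile of higher level contains $z$ but not $g$. The expected number of such pairs of tiles is the sum in \eqref{e2}. So $g$ lies in a kept tile with probability at least $1-2\g$. By flatness, the tiles with $z\notin B_n$ cover a part of $B_n$ of expected measure $o(v_n)$. Hence, with probability at least $1/2$, the kept tiles with $z\in B_n$ cover $B_n$ up to measure $6\g v_n$.

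For bounded $u$ on $Y$ we have, in $L^1$ of the processes and $y$ jointly,
\begin{equation}\label{e3}
\sum_{z\in\Pi_i'\cap B_n}u(S_zy)=\frac{p_i|B_n|}{|F_i|}\int u\,d\nu+o(v_n).
\end{equation}
Indeed, for fixed $y$ the mean of the sum is $p_i|F_i|^{-1}\int_{B_n}u(S_zy)\,dz$, to which (F1) applies. The variance is $O(|B_n|)$, because keeping $z$ and keeping $z'$ are independent unless $z'z^{-1}$ lies in a fixed compact set.

Apply \eqref{e3} to $u(y)=-\log\nu(\xi_i(y))$, and to the loss on $F_i$ of the optimal pure word for the atom $\xi_i(y)$. Fix a realization of the processes which has the covering property, and for which the errors in \eqref{e3} total at most $\g v_n$ off a set of $y$ of measure $\g$. For each remaining $y$, list the atoms $\xi_i(S_zy)$, $z\in\Pi_i'\cap B_n$, $i\le M$. By \eqref{e1} the product of their measures is at least $\exp(-\rho|B_n|-2\g v_n)$. These products sum to $1$ over all possible lists, so at most $\exp(\rho|B_n|+2\g v_n)$ lists occur.

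A list determines a word: on each tile use the translate of the optimal word for the listed atom, resolving overlaps in a fixed order. Its loss on $B_n$ is at most $D|B_n|+8\g v_n$.
\end{proof}

\begin{lemma}\label{unif}
If $c<\psi(t)$, there is $M<\infty$ such that for all weights $f$ and finite partitions $\xi$,
\[
(\sup f)\,H(\xi)+t\int f(g)q_g(\xi)\,dg\ \ge\ c\int f-M\int\partial_af\,d\vartheta(a).
\]
\end{lemma}

\begin{proof}
By integrating over level sets, it suffices to treat indicators. Suppose the inequality fails with $M=i$ for $1_{B_i}$ and $\xi_i$. Then $|B_i|>0$ and $\int\partial_a1_{B_i}\,d\vartheta\le c|B_i|/i$. By (F2) a subsequence of $(B_i)$ is F\o lner. It yields a point of $\cR_0$ with $\rho+tD\le c$, a contradiction.
\end{proof}

In particular, for flat sets $B_n$, uniformly in $\xi$,
\begin{equation}\label{e4}
H(\xi)+t\int_{B_n}q_g(\xi)\,dg\ge\psi(t)|B_n|-o(v_n).
\end{equation}
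We need to know that nothing is gained by coding several such sets together. For this we use the strong functional representation lemma of Li and El Gamal \cite[Theorem 1]{LE}. It says that for finitely valued random variables $u$ and $\xi$ there are a variable $Z$ independent of $u$ and a function $\xi'=\chi(u,Z)$ such that $(u,\xi')$ has the law of $(u,\xi)$ and, in bits,
\[
H(\xi'\mid Z)\le I(u;\xi)+\log_2(I(u;\xi)+1)+4.
\]

\begin{lemma}[Additivity lemma]\label{add}
Let $B_n^j$ be finitely many disjoint flat sequences, and let $t_j\ge0$. For any finite partitions $\xi_n$,
\[
H(\xi_n)+\sum_jt_j\int_{B_n^j}q_g(\xi_n)\,dg\ge\sum_j\psi(t_j)|B_n^j|-o(v_n).
\]
\end{lemma}

\begin{proof}
Fix $t>0$ and $(\rho,D)\in\cR$ with $\rho+tD=\psi(t)$. Lemma \ref{tile} gives pure words $u_j=u_j(y)$ with $H(u_j)\le\rho|B^j|+o(v)$ and expected loss at most $D|B^j|+o(v)$ on $B^j$. Let $u=(u_j)_j$. By \eqref{e4} for $\bigcup B^j$,
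\[
H(u)\ge\rho\sum_j|B^j|-o(v)\ge\sum_jH(u_j)-o(v).
\]
Since $H(u\mid\xi)\le\sum H(u_j\mid\xi)$, it follows that
\begin{equation}\label{e5}
\sum_jI(u_j;\xi)\le I(u;\xi)+o(v)\le H(\xi)+o(v).
\end{equation}

Fix $j$ and apply the representation lemma to $(u_j,\xi)$, with $Z$ independent of $y$. As $I(u_j;\xi)=O(v)$, we get $H(\xi'\mid Z)\le I(u_j;\xi)+o(v)$. Let $w_C$, $C\in\xi$, be the optimal pure words for $\xi$. Measure the distance between pure words by the measure of the subset of $\Omega\times B^j$ on which they differ. Then $w_{\xi'}$ and $w_\xi$ are at the same expected distance from $u_j$. By the triangle inequality, the expected loss of $w_{\xi'}$ on $B^j$ is at most $\int_{B^j}q_g(\xi)\,dg+2D|B^j|+o(v)$.

For each value of $Z$, the variable $\xi'$ is a finite partition of $Y$. Apply \eqref{e4} to it and average over $Z$:
\[
I(u_j;\xi)+t_j\int_{B^j}q_g(\xi)\,dg+2t_jD|B^j|\ge\psi(t_j)|B^j|-o(v).
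\]
Sum over $j$ and use \eqref{e5}. Finally, $D\le\psi(t)/t\to0$ as $t\to\infty$, by Lemma \ref{crude}.
\end{proof}

\begin{proposition}[Weighted coding theorem]\label{p6}
If $f_n$ is flat and $|[f_n>0]|=O(v_n)$, then for $0<\delta<1$, locally uniformly in $\e>0$,
\[
\log K(f_n,\e v_n,\delta)=\Phi(f_n,\e v_n)+o(v_n).
\]
The functions $\e\mapsto\Phi(f_n,\e v_n)/v_n$ are locally Lipschitz, uniformly in $n$.
\end{proposition}

\begin{proof}
We may assume $\int f\le v$ and $|[f>0]|\le v$. The functions in question are convex, nonnegative and nonincreasing. By Lemma \ref{crude} with $\kappa=\e$, they are bounded in $n$ at each $\e$. This proves the last assertion. By monotonicity it remains to treat one $\e$, and we are free to pass to subsequences.

Fix $0<\eta<\e/8$ and let $C$ be the constant of Lemma \ref{crude} for $\kappa=\eta\delta/4$. By (F2), along a subsequence there are levels $0<t_0<\dots<t_J$ with $[f>t_j]$ flat, $t_0<\eta$, $t_{j+1}-t_j<\eta$ and $t_J>C/\eta$. Put
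\[
B^j:=[t_j<f\le t_{j+1}]\ \ (j<J),\qquad B^J:=[f>t_J],\qquad f^\circ:=\sum_{j<J}t_j1_{B^j}.
\]
Sums below are over $j<J$. The weight $f1_{B^J}=(f-t_J)^++t_J1_{B^J}$ is flat, and $C|B^J|\le\eta v$. The remainder $f-f^\circ-f1_{B^J}$ is nonnegative and has integral at most $\eta v$. We may assume $|B^j|/v\to b_j$. For $s>0$ put
\begin{align*}
\Phi_0(s)&:=\sup_{\la\ge0}\Bigl(\sum b_j\psi(\la t_j)-\la s\Bigr)\\
&\phantom{:}=\inf\Bigl\{\sum b_j\rho_j:\ (\rho_j,D_j)\in\cR,\ \sum b_jt_jD_j\le s\Bigr\}.
\end{align*}
The equality is Lagrange duality for a convex problem, which is strictly feasible by Lemma \ref{crude}. Using $\psi(t)\le C+\kappa t$ on $B^J$, we have
\[
\int\psi(\la f^\circ)\le\int\psi(\la f)\le\int\psi(\la f^\circ)+2\la\eta v+\eta v.
\]
So for large $n$ and all $s>3\eta$,
\begin{equation}\label{e6}
\Phi_0(s+\eta)\le\Phi(f,sv)/v\le\Phi_0(s-3\eta)+\eta.
\end{equation}

\emph{Upper bound.} Take points $(\rho_j,D_j)$ nearly optimal for $\Phi_0(\e-3\eta)$ and apply Lemma \ref{tile} on each $B^j$, $j<J$. The $f^\circ$-loss is then at most $(\e-2\eta)v$ off a set of measure $o(1)$. On $B^J$ use Lemma \ref{crude}. By Markov's inequality the loss there is at most $\eta v$ off a set of measure $\delta/2$. Gluing the words gives, for large $n$,
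\[
\log K(f,\e v,\delta)\le(\Phi_0(\e-3\eta)+2\eta)v.
\]

\emph{Lower bound.} Let $K$ words have $f$-loss at most $\e v$ on a set $Y_0$ of measure $\pi>1-\delta$. Fix $\la$, choose $(\rho_j,D_j)\in\cR$ with $\rho_j+\la t_jD_j=\psi(\la t_j)$, and put $\Psi:=\sum b_j\psi(\la t_j)$. Gluing the words of Lemma \ref{tile} for these points gives a second family. Let $\xi$ record whether $y\in Y_0$, together with a best word from the first family if so, and from the second family if not. Then
\begin{align*}
H(\xi)&\le\log2+\pi\log K+(1-\pi)v\sum b_j\rho_j+o(v),\\
\int f^\circ(g)q_g(\xi)\,dg&\le\pi\e v+(1-\pi)v\sum b_jt_jD_j+o(v).
\end{align*}
Lemma \ref{add} gives $\Psi v\le\pi(\log K+\la\e v)+(1-\pi)\Psi v+o(v)$. Thus $\log K\ge(\Psi-\la\e)v-o(v)$. As $\la$ was arbitrary, $\log K\ge\Phi_0(\e)v-o(v)$.

By \eqref{e6} and the Lipschitz property, both bounds are within $O(\eta)v$ of $\Phi(f,\e v)$.
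\end{proof}

\begin{proposition}\label{p7}
Suppose that $\psi'(0)=D_*$. Let $\ell_n$ be any weights with $\int\ell_n=1$ and $\partial_a\ell_n\to0$ for all $a$. If $0<\eta<\e<D_*-\eta$ and $0<\delta<1$, then for large $n$
\[
\Phi(\ell_n,\e+\eta)\le\log K(\ell_n,\e,\delta)\le\Phi(\ell_n,\e-\eta).
\]
\end{proposition}

\begin{proof}
By (F3), $\int\psi(\la\ell_n)\to\la D_*$ for each $\la$, so both bounds tend to infinity. Let $v=v_n$ be the bound being proved, and put $f:=v\ell_n$. Then $f$ is flat, $K(\ell_n,s,\delta)=K(f,sv,\delta)$ and $\Phi(\ell_n,s)=\Phi(f,sv)$.

Fix $0<\g<\min(\eta/10,(1-\delta)/3)$, put $\Lambda:=10/\eta$, and choose $\tau>0$ with $\psi(\tau)>(D_*-\g^2)\tau$. The sum of $t\,|[f>t]|$ over $t\in2^{\Z}$ is at most $2v$. So, along a subsequence of any given subsequence, some fixed $t\le\min(\g^2\tau,\tau/\Lambda)$ satisfies $t\,|[f>t]|\le\g v$. Put
\[
f':=(f-t)^+,\qquad f'':=\min(f,t),\qquad d=d_n:=\frac{D_*}v\int f''.
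\]
Proposition \ref{p6} applies to $f'$. We have
\begin{equation}\label{e7}
\int\psi(\la f')+\la(d-2\g)v\le\int\psi(\la f)\le\int\psi(\la f')+\la dv.
\end{equation}
The right inequality holds for all $\la$, by subadditivity. The left one holds for $\la\le\Lambda$, because then $\psi(\la f)\ge(D_*-\g)\la f$ on $[f\le t]$. Let $w_0$ be an optimal word, independent of $g$, for the trivial partition. By (F1), $\loss_{f''}(y,w_0)=dv+o(v)$ in $L^1$.

\emph{Upper bound.} Here $v=\Phi(\ell_n,\e-\eta)$. Put $s:=\e-d-2\g$. Using $w_0$ on $[f\le t]$ shows that $K(f,\e v,\delta)\le K(f',sv,\delta/2)$ for large $n$. By \eqref{e7}, the concave function $\Gamma(\la):=v^{-1}\int\psi(\la f')-\la s$ satisfies $\Gamma(\la)\le1-\la\eta/2$ on $[0,\Lambda]$. In particular $\Gamma(\Lambda)\le-4$, so $s\ge4/\Lambda$ and $\Gamma<0$ beyond $\Lambda$. Also $\Gamma(\la)\le\la$. Hence $\Phi(f',sv)\le v/(1+\eta/2)$, and Proposition \ref{p6} gives the bound.

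\emph{Lower bound.} Here $v=\Phi(\ell_n,\e+\eta)$. Suppose that an optimal family has $K\le e^v$ words. Add $w_0$ to it, and let $v\,m(y)$ be the least $f''$-loss of these words at $y$. Then $\int(m-d)^+d\nu\to0$. Lemma \ref{unif} at the parameter $\tau$ gives
\[
t(v+1)+\tau v\int m\,d\nu\ge(d-\g^2)\tau v-o(v),
\]
so $\int m\,d\nu\ge d-2\g^2-o(1)$. It follows that $\nu[m<d-\g]\le3\g$ for large $n$. The $K$ words therefore have $f'$-loss at most $(\e-d+\g)v$ on a set of measure greater than $1-\delta-3\g>0$. In particular $\e-d+\g\ge0$. By Proposition \ref{p6} and \eqref{e7},
\[
\log K\ge\Phi(f',(\e-d+2\g)v)-o(v)\ge\Phi(\ell_n,\e+2\g)-o(v).
\]
Since $\int\psi(\la\ell_n)\le\la$, we have $\Phi(\ell_n,\e+2\g)\ge(1+\eta-2\g)v$. This contradicts $K\le e^v$.
\end{proof}

\begin{remark}\label{rem:h}
Let $G$ be discrete and $P=\beta$. Taking $\xi_i=\bigvee_{g\in F_i}\beta\circ S_g$ gives $(h(S,\beta),0)\in\cR_0$. Fano's inequality gives $\rho\ge h(S,\beta)-o(1)$ on $\cR_0$ as $D\to0$. So $\psi_\beta(\infty)=h(S,\beta)$.

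For $G=\R^d$, Lemma \ref{tile} lets us compute along cubes. Fano's inequality on a coset of $\Z^d$ where the error is at most average gives $\psi_\beta(\infty)\ge h(S|_{\Z^d},\beta)$. Conversely, some finite $\beta'$ has $q_g(\beta')\le\kappa$ on the unit cube, and then $\psi_\beta(t)\le h(S|_{\Z^d},\beta')+t\kappa$. So $h(S)=h(S|_{\Z^d})$.
\end{remark}

\begin{remark}\label{rem:cpe}
Let $G$ be discrete and let $S$ have completely positive entropy. We check that $\psi_P'(0)=D_*$. Changing $P$ on a set of measure $\g$ changes $\psi_P(t)/t$ and $D_*$ by at most $\g$, so we may assume that $P$ is a function of $x$ and $\beta(y)$, with $\beta$ finite.

By the theorem of Rudolph and Weiss \cite{RW} (see also \cite[Chapter 9]{KL}), for each $\g>0$ there is a finite $E\subset G$ such that $H(\bigvee_{g\in\cN}\beta\circ S_g)\ge(H(\beta)-\g)\#\cN$ whenever $g'g^{-1}\notin E$ for distinct $g,g'\in\cN$. Any finite $F$ splits into $M=2\#E+1$ such sets, so $\sum_{g\in F}I(\beta\circ S_g;\xi)\le MH(\xi)+\g|F|$. By Pinsker's inequality, $D\ge D_*-\sqrt{M\rho+\g}$ on $\cR$. The minimizers for $\psi(t)$ have $\rho\le t$, and the claim follows.
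\end{remark}

\section{Random walks}

For ergodic cocycles, the following consequence of the density of coboundaries takes the place of a limit theorem for local time.

\begin{lemma}[Local time lemma]\label{hopf}
If $\s$ is an ergodic cocycle and $f\in L^1(\Omega\times G)$ has integral $0$, then almost surely
\[
\frac1n\int_G\Bigl|\sum_{k<n}f(R^kx,g\s_k(x)^{-1})\Bigr|\,dg\longrightarrow0.
\]
In particular, almost surely $\partial_a\ell_n\to0$ for all $a\in G$.
\end{lemma}

\begin{proof}
The sum is an ergodic sum of $\tilde R(x,g):=(Rx,g\s(x)^{-1})$, which inversion conjugates to the ergodic skew product. By the Hahn--Banach theorem, the functions $u-u\circ\tilde R$ with $u\in L^1$ are dense among those of integral $0$. For such a function the integral over $G$ is at most $\|u(x,\cdot)\|_1+\|u(R^nx,\cdot)\|_1$, which is almost surely $o(n)$. For any $f$, the upper limit is almost surely at most $\|f\|_1$, by the ergodic theorem for $R$. This proves the first claim.

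Apply it to $1_U(ag)-1_U(g)$ for $a$ in a countable dense set. The second claim follows, since $|\partial_a\ell_n-\partial_b\ell_n|\le|a^{-1}U\triangle b^{-1}U|/|U|$.
\end{proof}

\begin{lemma}\label{ret}
Let $\s$ be arbitrary, $u>0$, and let $W$ be a neighbourhood with $W^4\subset U$. Then
\begin{align}
\mu[N_n\le u]&\le\eta+\E\min\Bigl(1,\frac{u\,r_n(U,\eta)}{n|W|}\Bigr)&&(\eta\ge0),\label{e8}\\
\mu\bigl[r_n(E,\eta)>2|EU^2|n/u\bigr]&\le\eta^{-1}\mu[N_n\le u]&&(\eta>0).\label{e9}
\end{align}
\end{lemma}

\begin{proof}
Let $I$ attain $r_n(U,\eta)$. Using a $W$-net, cover $\s_I$ by at most $r_n(U,\eta)/|W|$ sets $W^2z$. Among the times $k<n$ with $\s_k\in W^2z$, only the last $\lfloor u\rfloor$ can have $N_n(R^kx)\le u$. So at most $\eta n+u\,r_n(U,\eta)/|W|$ times $k<n$ have this property. Taking expectations gives \eqref{e8}.

Now let $I:=\{k<n:N_n(R^kx)>u\}$, and let $\cN$ be a $U$-net of $\s_I$. Each of the disjoint sets $Uz$, $z\in\cN$, is visited more than $u$ times before time $2n$. So $|E\s_I|\le|EU^2|\cdot2n/u$. Markov's inequality for $n-\#I$ gives \eqref{e9}.
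\end{proof}

\begin{lemma}\label{walk}
Under the hypotheses of Corollary \ref{c4}, put $v_n:=\E|UV_n|$. Then $|UV_n|/v_n$ is tight in $(0,\infty)$, and for every neighbourhood $E\supset U$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}v_n^{-1}\,\E\bigl(|EV_n|-r_n(U,\eta)\bigr)=0.
\]
\end{lemma}

\begin{proof}
By stationarity, $\E|EV_{k+1}|-\E|EV_k|=\E|E\setminus E\s_{[1,k]}|$, which is nonincreasing in $k$. So $\E|EV_n|$ and $v_n$ are concave in $n$. A $U$-net of $V_n$ shows that $|EV_n|\le C|UV_n|$. Here and below $C$ depends only on the neighbourhoods.

The Markov property at the first time that $g\in U\s_k$, integrated over $g$, gives $\E|UV_m|^2\le2v_m^2$. By the Paley--Zygmund inequality, $|UV_m|\ge v_m/2$ with probability at least $1/8$. For $n\ge M$, consider $M$ disjoint time blocks of length $m=\lfloor n/M\rfloor$. Since $v_m\ge v_n/(2M)$, we get $\mu[|UV_n|<v_n/(4M)]\le(7/8)^M$. With Markov's inequality this proves tightness.

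Fix $0<\g<1/4$ and a neighbourhood $W$ with $W^2\subset U$. Put $m:=\lceil\g n\rceil$, $u:=\g^2n/v_n$ and $M_n(g):=\#\{k<n:g\in U\s_k\}$. Suppose that the walk $\s_kg^{-1}$ enters $E$ before time $n-2m$. By recurrence and the compactness of $E$, it then enters the interior of $W$ within $m$ steps with conditional probability $1-o(1)$, uniformly in the entry point. By \eqref{e8}, with $W$ for $U$ and $\eta=0$, in the next $m$ steps it visits $W^2$ more than $u$ times with conditional probability at least $1-Cuv_m/m\ge1-C\g$. Also $\E|EV_n\setminus EV_{n-2m}|\le C\g v_n$, by concavity. So for large $n$,
\[
\E\bigl|\{g\in EV_n:M_n(g)\le u\}\bigr|\le C\g v_n.
\]
If $\#I\ge(1-\eta)n$, the integral of $M_n$ off $U\s_I$ is at most $\eta n|U|$. Hence $|[M_n>u]\setminus U\s_I|\le\eta|U|v_n/\g^2$. The upper limit in the lemma is therefore at most $C(\g+\eta/\g^2)$.
\end{proof}

\begin{lemma}\label{stable}
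Let $\s$ be $\alpha$-stable, and put $L_n(s):=a(n)\ell_n(a(n)s)$, taking the integer part of the argument if $G=\Z$. Then $L_n\to L$ in distribution in $L^1(\R)$.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem we may assume that the rescaled paths converge almost surely. Then $L_n(s)\,ds\to L(s)\,ds$ weakly, almost surely. With $f:=|U|^{-2}1_U*1_U$, Karamata's theorem gives
\[
\E\|L_n\|_2^2=\frac{a(n)}{n^2}\sum_{j,k<n}\E f(\s_{|j-k|})\longrightarrow p(0)\iint_{[0,1]^2}|s-t|^{-1/\alpha}\,ds\,dt=\E\|L\|_2^2 .
\]
So in $L^2$ of the product of the probability space with $\R$, the $L_n$ converge weakly to $L$ and their norms converge. They therefore converge strongly, hence in measure. All of them are probability densities on the product, so they converge in $L^1$ by Scheff\'e's lemma.
\end{proof}

\section{Relative complexity of RWRS}

We start with an almost sure form of Lemmas 1 and 2 of \cite{Aa}.

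\begin{lemma}[Comparison lemma]\label{comp}
Let $Q$ be a countable partition and $\e>0$. There are a finite partition $P=\beta$ of $Y$ and $\e'>0$ such that, almost surely, $K(Q,n,\e)\le K(P,n,\e')$ for all large $n$. The same holds, for some $\e'>0$, with $P$ any given relative generator.
\end{lemma}

\begin{proof}
In both cases $Q$ agrees, off a set of measure less than $\e^2/8$, with a function $Q'$ of $x$ and the $P\circ T^j$, $|j|\le M$, for some $M$. Apply the ergodic theorem to $x\mapsto\nu[Q(x,\cdot)\ne Q'(x,\cdot)]$, and then Markov's inequality. For large $n$, the $Q$-name and the $Q'$-name are within $\e/2$ off a set of $y$ of measure $\e/4$. A sequence within $\e'$ of the $P$-name determines one within $(2M+1)\e'+2M/n$ of the $Q'$-name. Take $\e'=\e/(8M+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\textup{(b)}]
We may assume $c>0$. Choose a finite partition $\beta_0$ of $Y$ and numbers $t,c'$ with $c<c'<\psi_{\beta_0}(t)$. Let $q$ refer to $\beta_0$. For bounded sets $F$ and $B$, the weight $f:=|F|^{-1}1_F*1_B$ vanishes off $FB$ and satisfies
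\[
f\le1,\qquad\int f=|B|,\qquad\partial_af\le|B|\,|aF\triangle F|/|F|.
\]
Take $F$ far along a F\o lner sequence. By Lemma \ref{unif}, for all bounded $B$ and finite $\xi$,
\begin{equation}\label{e10}
H(\xi)\ge\Bigl(c'-t\sup_{g\in FB}q_g(\xi)\Bigr)|B|.
\end{equation}

Put $\kappa:=(c'-c)/(2t)$ and $\e:=\kappa\eta/2$. By compactness, a join $\beta$ of finitely many translates of $\beta_0$ has $q_g(\beta)\le\kappa$ on $FE$. Fix $x$, $n$ and an optimal family of $K=K(\beta,n,\e)(x)$ centres. Let $\xi(y)$ be a centre nearest to the name of $y$. Then $H(\xi)\le\log K$, and the expected distance from the name to $\xi(y)$ is at most $2\e$.

Let $I$ be the set of times $k<n$ at which $\xi(y)$ is wrong with probability at most $\kappa$. Then $\#I\ge(1-\eta)n$, and $q_g(\xi)\le2\kappa$ on $FE\s_I$. Now \eqref{e10} with $B=E\s_I$ gives $\log K\ge c|E\s_I|\ge c\,r_n(E,\eta)$. Lemma \ref{comp} gives the statement for relative generators.
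\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\textup{(a)}]
By Lemma \ref{comp} we may assume that $P=\beta$ is a finite partition of $Y$, and that $\e<1$. A \emph{code} for a sequence $g_1,\dots,g_n$ in $G$ is a measurable map $Y\to A^n$. Its \emph{cost} is the logarithm of the number of its values. Its \emph{error} is its expected Hamming distance from $(\beta(S_{g_k}y))_k$. Write $\Sigma:=\{g_1,\dots,g_n\}$.

\emph{Claim. For each $\kappa>0$ there is $E$ such that every finite sequence has a code with error at most $3\kappa$ and cost at most $c|E\Sigma|$.}

Given the claim, take $\eta=\e/2$ and $3\kappa<\e^2/2$, and apply it to $(\s_k)_{k\in I}$, where $I$ attains $r_n(E,\eta)$. Markov's inequality then gives the theorem.

To prove the claim, choose $W$ with $\nu[\beta\circ S_g\ne\beta]<\kappa$ for $g\in W^2$. Let $\cN$ be a $W$-net of a subset of $\Sigma$. Recording $\beta(S_zy)$ for $z\in\cN$ costs at most $\#\cN\log\#\beta$, and predicts each letter in that subset with probability of error less than $\kappa$. Call this \emph{crude coding}. For the whole of $\Sigma$ it costs at most $C|W\Sigma|$, where $C:=|W|^{-1}\log\#\beta$.

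Let $O_i$ be neighbourhoods increasing to $G$. Suppose that for each $i$ the claim fails for $E_i:=O_i^iW$ and a sequence with underlying set $\Sigma_i$. Then $c|E_i\Sigma_i|<C|W\Sigma_i|$, since otherwise crude coding would do. So for some $0\le j<i$ the set $B_i:=O_i^jW\Sigma_i$ satisfies $|O_iB_i|\le(C/c)^{1/i}|B_i|$. Thus $(B_i)$ is a F\o lner sequence, and $W\Sigma_i\subset B_i\subset E_i\Sigma_i$. We now drop the index $i$.

Call $k$ \emph{heavy} if $W^2g_k$ contains more than $Mn/|B|$ terms of the sequence, and \emph{light} otherwise. Let $\cN$ be a $W$-net of the heavy points. The sets $W^2z$, $z\in\cN$, overlap at most $|W^3|/|W|$ times, so $\#\cN\le|W^3||B|/(M|W|)$. Fix $M$, independent of $i$, so that crude coding of the heavy points costs at most $(c-h)|B|/2$.

The light terms give a weight
\[
f:=\frac1{n|W|}\sum_{k\text{ light}}1_{Wg_k}\le\frac{M}{|W||B|}1_B .
\]
A minimizer $(\rho,D)$ for $\psi_\beta(t)$ has $\rho\le h$ and $D\le h/t$. Choose $t$ so large that $MD/|W|<\kappa$. For large $i$, Lemma \ref{tile} gives pure words $w_y$, taking at most $\exp((h+o(1))|B|)$ values, whose expected $f$-loss is less than $\kappa$. At each light $k$ predict $w_y(x,ag_k)$. On average over $x\in\Omega$ and $a\in W$, the light terms contribute less than $2\kappa$ to the error; fix $x$ and $a$ for which this is so.

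The combined code has error at most $3\kappa$ and, for large $i$, cost less than $c|B|\le c|E\Sigma|$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We show that almost surely, whenever $0<\g<\min(\e,\delta,1-\delta)$, for all large $n$
\begin{equation}\label{e11}
K(\ell_n,\e+\g,\delta+\g)\le K(P,n,\e,\delta)\le K(\ell_n,\e-\g,\delta-\g).
\end{equation}
It suffices to treat one $\g$ at a time, from a sequence tending to $0$.

Approximating $P$ by unions of rectangles, choose a finite partition $\zeta$ of $\Omega$ and a neighbourhood $W$ with the following property. If $(x,y)$ has law $\mu\times\nu$, $x'$ is drawn from $\mu(\cdot\mid\zeta(x))$ and $a$ is uniform in $W$, then $P(x,y)\ne P(x',S_ay)$ with probability less than $\g^2/4$.

Given $x$, draw independent pairs $(x_k',g_k)$, where $x_k'$ has law $\mu(\cdot\mid\zeta(R^kx))$ and $g_k$ is independently uniform in $W\s_k(x)$. Let $b_n(y)$ be the average over $k<n$ of the probability that $P(T^k(x,y))\ne P(x_k',S_{g_k}y)$. By the ergodic theorem, for almost every $x$ and large $n$ we have $\int b_n\,d\nu<\g^2/4$. So $b_n\le\g/2$ off a set of measure $\g/2$.

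Next apply Lemma \ref{hopf}, for each $C\in\zeta$, to
\[
\frac{1_C(x)1_W(g)}{\mu(C)|W|}-\frac{1_U(g)}{|U|}.
\]
It shows that, for $k$ uniform in $[0,n)$, the law of $(x_k',g_k)$ is within $o(1)$ of $\mu\times\ell_n(g)\,dg$ in total variation.

Given a centre $\omega\in A^n$, let $w(x',g)$ be the conditional law of $\omega_k$ given $(x_k',g_k)=(x',g)$. Then $\loss_{\ell_n}(y,w)$ exceeds the distance from $\omega$ to the name of $y$ by at most $b_n(y)+o(1)$. This gives the left inequality in \eqref{e11}.

Given a word $w$, draw $\omega_k$ from $w(x_k',g_k)$, independently over $k$. The distance from $\omega$ to the name of $y$ has mean at most $\loss_{\ell_n}(y,w)+b_n(y)+o(1)$ and variance at most $1/n$. Do this for every word in an optimal family, and for each $y$ apply Chebyshev's inequality to its best word. By Fubini's theorem, some outcome gives the right inequality in \eqref{e11}.

By Lemma \ref{hopf} and (F3), $v_n:=|UV_n|\to\infty$ and the weights $v_n\ell_n$ satisfy the hypotheses of Proposition \ref{p6}. Part (a) follows from that proposition and \eqref{e11} on letting $\g\to0$. Part (b) follows from \eqref{e11}, Proposition \ref{p7} and Remark \ref{rem:cpe}.
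\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
By Theorem \ref{t1}, the first condition holds if and only if $r_n(E,\eta)/d_n\to0$ in measure for all $E$ and $\eta>0$. Apply Lemma \ref{ret} with $u=Mn/d_n$, for arbitrary fixed $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
For $E\supset U$ we have $r_n(U,\eta)\le|UV_n|\le|EV_n|$. By Lemma \ref{walk}, $|EV_n|/|UV_n|\to1$ in measure, and $r_n(U,\eta)/|UV_n|\to1$ in measure as $n\to\infty$ and then $\eta\to0$. Apply Theorem \ref{t1}, using $r_n(E,\eta)\le|EV_n|$ in part (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c5}]
If $\|f-f'\|_1\le d$, then $\Phi_P(f,\e+d)\le\Phi_P(f',\e)$. If $f$ is integrable and $[f>0]$ has finite measure, then $\Phi_P(f,\cdot)$ is finite and convex on $(0,\infty)$, hence continuous. So $\Phi_P(\cdot,\e)$ is $L^1$-continuous at every such $f$.

(a) A change of variables gives $\Phi_P(\ell_n,\e)=a(n)\Phi_P(L_n,\e)$, and $|UV_n|/a(n)$ is tight by the invariance principle. So Theorem \ref{t2}(a) and Lemma \ref{stable} give the first limit. As $\e\downarrow0$, $\Phi_\beta(L,\e)$ increases to $\psi_\beta(\infty)\Leb[L>0]$. The second limit follows from Lemma \ref{comp}, used in both directions.

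(b) Take $U=\{0\}$. For these walks, almost surely the distribution of $|V_n|\ell_n(g)$, with $g$ uniform in $V_n$, converges to the exponential law of mean one \cite{Ce,DK}. By Scheff\'e's lemma its decreasing rearrangement $f_n$ on $(0,1)$ converges in $L^1$ to $s\mapsto-\log s$. Since $\Phi_P(\ell_n,\e)=|V_n|\Phi_P(f_n,\e)$, Theorem \ref{t2}(a) finishes the proof.
\end{proof}

\section*{Concluding remarks and questions}

Unlike Theorem \ref{t1}, Theorem \ref{t2} is false for general jumps. Take independent symmetric jumps $\pm2$, $U=\{0\}$, and $\beta(y)=\operatorname{sign}(y_0+y_1)$ with $y_k$ independent standard Gaussians. The walk sees independent fair coins, whereas $\psi_\beta(\infty)<\log2$. Is there a fixed radius formula for every cocycle, in terms of the ergodic decomposition of $\Omega\times G$?

Theorem \ref{t2}(b) needs some hypothesis on the scenery, since $\Phi_\beta$ vanishes when $h=0$. In that case our results give only $\log K=o(r_n)$, and we have not determined the exact growth. We have also not treated groups which are not unimodular or not amenable.

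\end{document}
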